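\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Aggregative Efficiency of Bayesian Learning\\ with General Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents who see their neighbors' beliefs, but not the sources those neighbors share, lose information to confounding. Dasaratha and He showed that with Gaussian signals the loss can be nearly total: if each generation observes the previous one, society aggregates fewer than two signals per generation in the long run, however large the generations. We solve this problem for general signal densities. As generations grow, the fraction of signals aggregated converges to an explicit limit, a Chernoff information computed up to translation divided by the ordinary Chernoff information. The limit is zero only for Gaussian log-likelihood ratios and their periodic reweightings. It is one for exponential signals, and for weak signals it approaches the relative gap in the Cram\'er--Rao inequality. We also give a lower bound on the speed of learning in arbitrary generations networks, whether or not agents know the network.

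\bigskip
\noindent\textbf{Keywords}: social learning, networks, confounding, Chernoff information
\end{abstract}

\section{Introduction}

A newcomer to a profession can consult many of her seniors, but they all learned from the cohort before them. Each opinion she hears combines something new with something inherited, and she cannot see the inherited part on its own. Dasaratha and He (2026) call this problem \emph{information confounding} and show that it can be very costly for Bayesian agents. In their leading network, generations of size $K$ move in turn and observe all beliefs held in the previous generation. Although $K$ signals arrive per generation, accuracy eventually grows as if only $2-1/K$ did. The fraction of signals aggregated, or \emph{aggregative efficiency}, vanishes as $K$ grows.

That analysis assumes Gaussian signals, which make every updating rule linear. With other signals, the rules are nonlinear and change with each generation, and the distribution of beliefs has no closed form in general. This leaves a basic question. How much of the loss is caused by the network, and how much by the Gaussian distribution?

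This paper answers the question for the network just described. Our main result, Theorem~\ref{thm:main}, shows that for a broad class of signal densities, aggregative efficiency converges as $K\to\infty$ to a ratio $C^*/C$. The denominator is the Chernoff information of one signal, which measures how easily the two conditional distributions of its log-likelihood ratio can be told apart. The numerator is the corresponding quantity when one of these distributions may be translated by an unknown amount.

The formula has a simple reading. In log-odds, the inherited information shifts all beliefs in a generation by the same amount. It hides the location of the cross-section of private evidence and leaves its shape intact. The theorem says that, to first order in $K$, society keeps all the information in the shape and loses the rest.

For Gaussian signals the two states produce the same shape, so nothing is kept. This is almost the only such case. The ratio $C^*/C$ is zero only for Gaussian distributions reweighted by a periodic factor. For every other signal distribution, the number of signals aggregated per generation grows in proportion to $K$. With exponentially distributed signals the ratio is one, so the network that wastes nearly all Gaussian signals wastes almost none of these. Confounding still matters: for smooth signals it always costs a positive fraction of the information, and for weak signals we compute this fraction in closed form.

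Two further results go beyond this network. Theorem~\ref{thm:cohort} shows that the information in the shape is recovered whenever agents observe a large group with a common neighborhood. It holds for all signal distributions, and it implies that Dasaratha and He's bound of four signals per generation with longer memory is just as special. Theorem~\ref{thm:any} gives a lower bound in arbitrary generations networks, including sparse, asymmetric and unknown ones. As degrees grow, this bound tends to two signals per generation in the Gaussian case and to infinity when private beliefs are uniformly distributed.

\section{Model}

The state $\omega\in\{0,1\}$ has a uniform prior, and $\E_\omega$ denotes expectation given the state. Agents $i=1,2,\dots$ act once, in order. Agent $i$ sees a private signal and the actions of a set $N(i)$ of predecessors. She chooses $a_i$ to minimize the expectation of $(a_i-\omega)^2$, so $a_i$ is her posterior probability of state $1$. Except in Section~\ref{sec:any}, the network is deterministic and commonly known.

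Signals are conditionally i.i.d. Their distributions in the two states are distinct and mutually absolutely continuous. Let $\lambda_i$ be the log-likelihood ratio of $i$'s signal, her \emph{log-signal}, and let $F_\omega$ be its distribution in state $\omega$. Thus $F_1(dy)=e^yF_0(dy)$.

In a \emph{generations network}, consecutive blocks of $K$ agents form generations $t=1,2,\dots$, and agents observe only members of earlier generations. In the \emph{maximal generations network}, each agent in generation $t\ge2$ observes exactly the members of generation $t-1$.

\section{Basic Results about Signals and Accuracy}

\subsection{Measure of Accuracy}

By Bayes' rule, the \emph{log-action} $\ell_i=\log\frac{a_i}{1-a_i}$ satisfies
\[
\ell_i=X_i+\lambda_i,
\]
where $X_i$ is the log-likelihood ratio of the actions that $i$ observes. Let $\err_i=\E[\min(a_i,1-a_i)]$ be the probability that her best guess of the state is wrong. Her expected quadratic loss lies between $\err_i/2$ and $\err_i$, so the exponential decay rate of $\err_i$ is also that of her welfare loss.

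For $s\in(0,1)$, write $H_s(P,Q)=\int (dP)^s(dQ)^{1-s}$, and write $D(P\|Q)$ for relative entropy. The \emph{Chernoff information} of a signal is
\[
C=\sup_{0<s<1}\ -\log H_s(F_1,F_0)\in(0,\infty).
\]
Someone who sees $n$ independent signals errs with probability $e^{-nC+o(n)}$ (Chernoff, 1952). This gives a unit in which to count signals.

\begin{defn}
Agent $i$ aggregates $r_i=-\log(\err_i)/C$ signals. The \emph{lower} and \emph{upper aggregative efficiencies} of a network are $\underline{AE}=\liminf_i r_i/i$ and $\overline{AE}=\limsup_i r_i/i$.
\end{defn}

With Gaussian signals, the ratio of $r_i$ to Dasaratha and He's signal count tends to one as that count grows, so the two notions of efficiency agree.

\subsection{The Information in the Shape of Signals}

For a distribution $F$ on $\R$, let $F^u$ be the law of $Y-u$ when $Y\sim F$. If $F$ has density $f$, then $F^u$ has density $f(\cdot+u)$.

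\begin{defn}
Let $\psi(s,u)=-\log H_s(F_1^u,F_0)$. The \emph{shape information} of a signal is
\[
C^*=\sup_{0<s<1}\ \inf_{u\in\R}\ \psi(s,u).
\]
\end{defn}

Taking $u=0$ shows that $0\le C^*\le C$. The next two results concern these two extremes. Proofs of all results appear in the Appendix.

\begin{prop}\label{prop:zero}
The following are equivalent: (1) $C^*=0$; (2) $F_1$ is a translate of $F_0$; (3) for some $\tau>0$ and some $\tau$-periodic measure $\varpi$,
\[
F_0(dy)=\exp\!\Big(-\frac{(y+\tau/2)^2}{2\tau}\Big)\,\varpi(dy).
\]
\end{prop}

We call such signals \emph{periodically Gaussian}. Gaussian signals correspond to a multiple of Lebesgue measure. Signals with bounded beliefs, or with log-signal tails that are not of Gaussian order, never belong to this class. The equivalence of (2) and (3) is a known fact about size-biased distributions (see Section~\ref{sec:lit}).

Say that a density $f$ is \emph{smooth} if $\sqrt f$ is absolutely continuous on $\R$ with a square-integrable derivative. This means that its Fisher information $4\int((\sqrt f)')^2$ is finite.

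\begin{prop}\label{prop:smooth}
If $F_0$ and $F_1$ have smooth densities, then $C^*<C$.
\end{prop}

For weak signals the ratio has a closed form.

\begin{prop}\label{prop:weak}
Let $p$ be a smooth density with variance $\sigma^2$, Fisher information $\mathcal I$, and a moment generating function that is finite near zero. Suppose the signal $z$ has density $p(z)$ in state $0$ and density proportional to $e^{\eps z}p(z)$ in state $1$. Then
\[
\lim_{\eps\downarrow0}\ \frac{C^*}{C}=1-\frac{1}{\sigma^2\mathcal I}.
\]
\end{prop}

The Cram\'er--Rao inequality states that $\sigma^2\mathcal I\ge1$, with equality only for Gaussian $p$. So the limit is the relative gap in that inequality.

\subsection{Examples}

\begin{example}[Waiting times]\label{ex:exp}
Suppose the signal is exponentially distributed with a rate that depends on the state. The log-signal is affine in the signal, so translating one amounts to translating the other. By memorylessness, a nonzero translation multiplies $H_s$ by a factor smaller than one. Hence $C^*/C=1$.

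Now let the signal be Gamma distributed with shape $k>2$ and a state-dependent rate. At rate one, $\sigma^2=k$ and $\mathcal I=1/(k-2)$. By Proposition~\ref{prop:weak}, $C^*/C\to2/k$ as the two rates approach each other.
\end{example}

\begin{example}[Uniform beliefs]\label{ex:unif}
Suppose the private belief $b\in(0,1)$ has density $2b$ in state $1$ and $2(1-b)$ in state $0$. The log-signal has the smooth densities $e^{\pm y/2}/(4\cosh^3(y/2))$. Propositions~\ref{prop:zero} and~\ref{prop:smooth} give $0<C^*/C<1$. Numerically, the ratio is about $0.05$.
\end{example}

\section{Generations Networks}

\subsection{Maximal Generations Networks}

Our exact characterization applies to the following signals.

\begin{defn}
Signals are \emph{regular} if $F_0$ and $F_1$ have densities $f_0$ and $f_1$ that are continuous and positive on an open interval $S$, vanish outside $S$, satisfy
\[
\sum_{n\in\mathbb Z}\ \sup_{[n,n+1]}(f_0+f_1)<\infty,
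\]
and fall under one of two cases:
\begin{enumerate}
\item[(a)] $S=\R$;
\item[(b)] $S\ne\R$, and there is no $u$ for which $f_1(y+u)/f_0(y)$ is constant on a nonempty open subinterval of $S\cap(S-u)$.
\end{enumerate}
\end{defn}

The summability condition holds for bounded densities with monotone tails. Case (a) includes Gaussian signals and Example~\ref{ex:unif}. Case (b) allows bounded beliefs and includes Example~\ref{ex:exp}, but it excludes truncated Gaussians.

\begin{thm}\label{thm:main}
Suppose signals are regular. In the maximal generations network with generation size $K$,
\[
\lim_{K\to\infty}\underline{AE}\;=\;\lim_{K\to\infty}\overline{AE}\;=\;\frac{C^*}{C}.
\]
\end{thm}

\begin{cor}
With regular signals, aggregative efficiency in the maximal generations network vanishes as $K\to\infty$ if and only if signals are periodically Gaussian.
\end{cor}

To see why society does at least this well, note that the members of generation $t$ share a social log-likelihood ratio $X_t$. Their successors observe $X_t+\lambda_1,\dots,X_t+\lambda_K$. Differences between these numbers do not involve $X_t$, and they carry about $KC^*$ units of fresh information.

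The harder claim is that society does no better. The confound $X_t$ is itself a posterior, so its distribution is endogenous. If it were concentrated near a sparse enough set, successors could work out its exact value and recover all $K$ signals. We must show that the nonlinear updating process cannot sustain such a pattern, over an infinite horizon and on the exponentially rare events that cause errors.

The proof does not compute the distribution of $X_t$. It maintains lower bounds on the probability that $X_t$ falls in each small window of some interval. Such bounds let us explain the same observed beliefs by one value of the confound in state $0$ and by a shifted value in state $1$. An intermediate value argument then passes the bounds to the next generation, provided the updating rule is not nearly constant. The key step shows that Bayes' rule cannot be nearly constant.

\subsection{Networks with Cohorts}

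The lower bound needs neither regular signals nor the maximal network. Say that a generations network has \emph{cohorts of size $m$} if every agent in each generation $t\ge2$ observes $m$ members of generation $t-1$ who all have the same neighborhood. She may observe others as well.

We also consider a second measure of speed, the growth of expected log-odds. Let $D=D(F_1\|F_0)=\E_1[\lambda_1]$ and $D^*=\inf_uD(F_1^u\|F_0)$. Access to all signals up to $i$ would give $\E_1[\ell_i]=iD$.

\begin{thm}\label{thm:cohort}
Fix any signal distribution and $\eps>0$. For all large $m$, in every generations network with cohorts of size $m$, every agent $i$ in generation $t$ satisfies
\[
-\log\err_i\ \ge\ (t-1)\,m\,(C^*-\eps).
\]
If $D<\infty$, then also $\E_1[\ell_i]\ge(t-1)\,m\,(D^*-\eps)$.
\end{thm}

Suppose agents observe the last $L$ generations in full. Dasaratha and He show that fewer than four Gaussian signals per generation are eventually aggregated, for all $K$ and $L$. These networks have cohorts of size $K$. So unless signals are periodically Gaussian, the number aggregated grows linearly in $K$, uniformly in $L$.

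The second bound is strongest when private beliefs are bounded. Then $F_0$ and $F_1$ have the same compact support, every nonzero translation gives infinite relative entropy, and $D^*=D$. In these networks, \emph{every} signal with bounded beliefs makes expected log-odds grow at a fraction of the full-information rate that tends to one with $K$.

\subsection{Arbitrary and Unknown Networks}\label{sec:any}

Finally, we drop the cohort structure. Neighborhoods may be random, drawn independently across agents and independently of the state and signals. The realized network may be commonly known, or each agent may know only her own neighborhood and the distribution of the others. Define
\[
\Gamma_d=\E_1\Big[\log\frac{e^{\lambda_1}+\dots+e^{\lambda_d}}{d}\Big].
\]

\begin{thm}\label{thm:any}
Suppose $D<\infty$, and consider any generations network in which each agent after the first generation observes at least $d$ members of the previous generation. Every agent $i$ in generation $t$ satisfies
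\[
\E_1[\ell_i]\ \ge\ D+(t-1)\Gamma_d.
\]
Moreover, $\Gamma_d\to\log\E_1[e^{\lambda_1}]\in(D,\infty]$ as $d\to\infty$.
\end{thm}

The proof uses a rule that requires no knowledge of the network: average the neighbors' odds. The limit of $\Gamma_d$ is the R\'enyi divergence of order two between $F_1$ and $F_0$. For Gaussian signals it equals $2D$. So two signals per generation, the ceiling in Dasaratha and He's symmetric networks, is also a floor for all generations networks as degrees grow. In Example~\ref{ex:unif} the divergence is infinite. For those signals, the growth of expected log-odds per generation is unbounded along \emph{every} sequence of generations networks with $d\to\infty$, however sparse.

\section{Related Literature}\label{sec:lit}

The model, the generations networks and the notion of aggregative efficiency are due to Dasaratha and He (2026), whose results concern Gaussian signals. For the maximal network, they give an exact rate for each $K$, while we give the large-$K$ limit for all regular signals. Eyster and Rabin (2014) study how rational agents correct for shared sources when they can observe them. Noguchi et al.\ (2026) show, with binary actions and finitely many agents, that the ranking of networks depends on the signal structure.

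The closest idea appears in Dasaratha, Golub and Hak (2023). They study a changing Gaussian state and show that diversity in neighbors' signal precisions lets an agent separate new information from old, while identically distributed signals do not. Our agents have identically distributed signals and a fixed state, and the shape of the signal distribution does the work of diversity. Arieli, Babichenko and Smorodinsky (2020) and Chen, Mueller-Frank and Pai (2021) ask when a single cross-section of beliefs identifies the state. We ask how much information accumulates when each cross-section becomes the confound for the next.

Other work on the speed of learning concerns losses from coarse actions, which are absent here. See Hann-Caruthers, Martynov and Tamuz (2018) for sequential learning, and Harel et al.\ (2021), Huang, Strack and Tamuz (2024) and Brandl (2025) for repeated interaction.

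Condition (2) of Proposition~\ref{prop:zero} says that size-biasing $e^{\lambda}$ has the same effect as rescaling it. The lognormal distribution and its periodic reweightings are the known solutions (L\'opez-Garc\'ia, 2009; Arratia, Goldstein and Kochman, 2019). Lemma~\ref{lem:sanov} is a routine use of tests based on empirical distributions, in the style of Hoeffding (1965).

\section{Conclusion}

When large generations observe their predecessors' beliefs, confounding destroys the information in the location of private evidence and preserves the information in its shape. Depending on the signals, this can mean losing almost everything or almost nothing. Nearly total loss in this network is a feature of Gaussian signals and their periodic reweightings.

Our upper bound covers the maximal network with regular signals. For discrete signals, longer memory and networks with differing neighborhoods, we prove only lower bounds. In particular, we do not know whether every signal with $C^*>0$ gives unbounded gains per generation in all networks with growing degrees. Nor do we settle whether the Gaussian upper bounds survive when agents do not know the network.

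\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Arieli, I., Y. Babichenko and R. Smorodinsky (2020). Identifiable information structures. \emph{Games and Economic Behavior} 120.

Arratia, R., L. Goldstein and F. Kochman (2019). Size bias for one and all. \emph{Probability Surveys} 16.

Brandl, F. (2025). The social learning barrier. arXiv:2504.12136.

Chen, Y.-C., M. Mueller-Frank and M. Pai (2021). The wisdom of the crowd and higher-order beliefs. arXiv:2102.02666.

Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics} 23.

Dasaratha, K., B. Golub and N. Hak (2023). Learning from neighbours about a changing state. \emph{Review of Economic Studies} 90.

Dasaratha, K. and K. He (2026). Aggregative efficiency of Bayesian learning in networks. arXiv:1911.10116, first posted 2019.

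Dembo, A. and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.

Eyster, E. and M. Rabin (2014). Extensive imitation is irrational and harmful. \emph{Quarterly Journal of Economics} 129.

Hann-Caruthers, W., V. Martynov and O. Tamuz (2018). The speed of sequential asymptotic learning. \emph{Journal of Economic Theory} 173.

Harel, M., E. Mossel, P. Strack and O. Tamuz (2021). Rational groupthink. \emph{Quarterly Journal of Economics} 136.

Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Annals of Mathematical Statistics} 36.

Huang, W., P. Strack and O. Tamuz (2024). Learning in repeated interactions on networks. \emph{Econometrica} 92.

L\'opez-Garc\'ia, M. (2009). Characterization of distributions with the length-bias scaling property. \emph{Electronic Communications in Probability} 14.

Noguchi, S., H. Sato, K. Shimizu and T. Sugano (2026). Information aggregation and social networks: Responsiveness and overturning. arXiv:2607.28921.
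\par\endgroup

\appendix
\section{Proofs of Results in the Main Text}

\subsection{Proof of Proposition \ref{prop:zero}}

Clearly (2) implies (1). If (1) holds, then $H_{1/2}(F_1^{u_n},F_0)\to1$ for some sequence $u_n$, so $F_1^{u_n}\to F_0$ in total variation. The sequence is bounded, since otherwise mass would escape to infinity. Any limit point $u$ satisfies $F_1^u=F_0$, which is (2).

Since $dF_1/dF_0=e^y$ is strictly increasing, $F_1$ strictly dominates $F_0$ stochastically, so $F_1^\tau=F_0$ requires $\tau>0$. Fix $\tau>0$, let $\varphi(y)=\exp(-(y+\tau/2)^2/2\tau)$, and write $F_0=\varphi\varpi$. As $e^y\varphi(y)=\varphi(y-\tau)$, we get $F_1^\tau=\varphi\varpi^\tau$. This equals $F_0$ exactly when $\varpi$ is $\tau$-periodic. \qed

\subsection{Proof of Proposition \ref{prop:smooth}}

For $a,b\ge0$ we have
\begin{equation}\label{eq:young}
0\le sa+(1-s)b-a^sb^{1-s}\le(\sqrt a-\sqrt b)^2.
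\end{equation}
The upper bound follows by adding the nonnegative expression with $1-s$ in place of $s$ and using $a^sb^{1-s}+a^{1-s}b^s\ge2\sqrt{ab}$.

The function $\psi(\cdot,0)$ is strictly concave and tends to zero at $0$ and $1$. Let $s$ be its unique maximizer, and let $g$ be the density proportional to $e^{sy}f_0=e^{-(1-s)y}f_1$. Using the first expression for $y<0$ and the second for $y>0$ shows that $g$ is smooth. Substitution gives
\[
\psi(s,u)=C-s(1-s)u-\log H_s\big(g(\cdot+u),g\big).
\]
By \eqref{eq:young}, $1-H_s(g(\cdot+u),g)\le u^2\int((\sqrt g)')^2$. So $\psi(s,u)<C$ for some small $u>0$. By continuity, $\psi(\cdot,u)$ stays below $C$ by a fixed margin on a neighborhood of $s$. Outside that neighborhood, $\psi(\cdot,0)$ does. Hence $C^*<C$. \qed

\subsection{Proof of Proposition \ref{prop:weak}}

We may assume $p$ has mean zero. Let $p_\eps$ be the density in state $1$. The log-signal is affine in $z$, so we may translate $z$ instead. Write $\tilde\psi(s,v)=-\log H_s(p_\eps(\cdot+v),p)$. For $v=O(\eps)$,
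\[
\sqrt{p_\eps(\cdot+v)}=\sqrt p+\tfrac{\eps}{2}z\sqrt p+v(\sqrt p)'+o(\eps)\quad\text{in }L^2.
\]
Since $\int z\sqrt p\,(\sqrt p)'=-1/2$, the first-order term has squared norm $(\eps^2\sigma^2-2\eps v+v^2\mathcal I)/4$. It vanishes almost everywhere on $\{p=0\}$. The ratio of the middle expression in \eqref{eq:young} to the last is bounded and tends to $2s(1-s)$ as $a/b\to1$. Dominated convergence therefore gives
\[
\tilde\psi(s,v)=\tfrac12s(1-s)\big(\eps^2\sigma^2-2\eps v+v^2\mathcal I\big)+o(\eps^2).
\]
The functions $\tilde\psi(\cdot,v)/\eps^2$ are nonnegative and concave, so their suprema converge along with them. Taking $v=0$ gives $C=\eps^2\sigma^2/8+o(\eps^2)$. Taking $v=\eps/\mathcal I$, which minimizes the quadratic, gives $C^*\le\eps^2(\sigma^2-1/\mathcal I)/8+o(\eps^2)$.

For the reverse inequality take $s=1/2$. If $\tilde\psi(1/2,v)\le\tilde\psi(1/2,0)$, then $\|\sqrt{p(\cdot+v)}-\sqrt p\|_2=O(\eps)$. This norm is at least a constant times $\min(|v|,1)$, so $v=O(\eps)$ and the expansion applies. \qed

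\subsection{Proof of Theorem \ref{thm:main}}

Theorem~\ref{thm:cohort} with $m=K$, proved independently below, gives $\liminf_K\underline{AE}\ge C^*/C$. We prove that $\limsup_K\overline{AE}\le C^*/C$.

\subsubsection*{Reduction to a finite horizon}

A \emph{pair} $\mu=(\mu_0,\mu_1)$ consists of finite nonzero measures on $\R$ with $\mu_1(dx)=e^x\mu_0(dx)$. For $\ell\in\R^K$, set
\[
P_\omega(\ell)=\int\prod_{j=1}^Kf_\omega(\ell_j-x)\,\mu_\omega(dx),\qquad h(\ell)=\log\frac{P_1(\ell)}{P_0(\ell)}.
\]
The functions $P_0$ and $P_1$ are positive on the same set, where $h$ is defined. Define a new pair $T\mu$ by $(T\mu)_\omega(W)=\int_{\{h\in W\}}P_\omega(\ell)\,d\ell$. If $\mu$ consists of the conditional laws of $X_t$, then $T\mu$ consists of those of $X_{t+1}$. Let
\[
\|\mu\|=\max_{n\in\mathbb Z}\int_{[n,n+1)}\min(1,e^x)\,\mu_0(dx).
\]

\begin{lem}\label{lem:key}
For every $\eps>0$ there is an $M$ with the following property. If $K\ge M$, $\|\mu\|\le1$ and $\mu_0([0,1))\ge1/e$, then $\|T^m\mu\|\ge e^{-mK(C^*+\eps)}$ for some $1\le m\le M$.
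\end{lem}

We first deduce the theorem. Let $A_t$ be the norm of the pair of conditional laws of $X_t$. Then $A_1=1$, since $X_1=0$. Fix $t$ and an integer $n$ attaining the maximum in $A_t$. Let $\mu$ be the pair in which $\mu_0$ is $\min(1,e^n)/A_t$ times the law of $X_t-n$ in state $0$. Then $\mu_0([0,1))\ge1/e$.

The map $T$ commutes with translation and rescaling. So $(T^m\mu)_0$ is the same multiple of the law of $X_{t+m}-n$ in state $0$. Since $\min(1,e^{x-n})\min(1,e^n)\le\min(1,e^x)$, we obtain
\[
\|T^m\mu\|\le A_{t+m}/A_t\qquad\text{for all }m\ge0.
\]
In particular $\|\mu\|\le1$. For $K\ge M$, Lemma~\ref{lem:key} gives $m\le M$ with $A_{t+m}\ge A_te^{-mK(C^*+\eps)}$. Iterating, we find times $1=t_0<t_1<\cdots$, with gaps at most $M$, such that $A_{t_k}\ge e^{-t_kK(C^*+\eps)}$.

For an agent $i$ in generation $t$, choose $t<t_k\le t+M$. Each generation observes the previous one, so $X_{t_k}$ is at least as informative as $\ell_i$. Thus
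\[
\err_i\ \ge\ \tfrac12\,\E_0\big[\min(1,e^{X_{t_k}})\big]\ \ge\ \tfrac12A_{t_k}\ \ge\ \tfrac12e^{-(t+M)K(C^*+\eps)}.
\]
As $i>(t-1)K$, this gives $\overline{AE}\le(C^*+\eps)/C$, as required.

\subsubsection*{Preliminaries for Lemma \ref{lem:key}}

Suppose the lemma fails for some $\eps>0$. Then there is a sequence of values $K\to\infty$ and of pairs $\mu^\circ$, depending on $K$, such that $\|\mu^\circ\|\le1$, $\mu^\circ_0([0,1))\ge1/e$, and
\begin{equation}\label{eq:contra}
\|T^m\mu^\circ\|<e^{-mK(C^*+\eps)}\quad\text{for each fixed $m\ge1$ and all large $K$.}
\end{equation}
All asymptotic notation refers to this sequence. Call a sequence of pairs \emph{tame} if its norm is at most one for large $K$. Each $T^m\mu^\circ$ is tame. Let $\one=(1,\dots,1)\in\R^K$.

\begin{lem}\label{lem:local}
Let $\mu$ be tame and fix $B,b>0$. There is a constant $V$ such that, for large $K$ and uniformly over $|c|\le bK$ and $\ell\in c\one+[-B,B]^K$, we have $P_\omega(\ell)\le e^{O(K)}$, and the region $|x-c|>V$ contributes at most $e^{-bK}$ to $P_\omega(\ell)$.
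\end{lem}

\begin{proof}
Let $\bar f=f_0+f_1$. Then $f_0(v)\le\min(1,e^{-v})\bar f(v)$ and $f_1(v)\le\min(1,e^v)\bar f(v)$. So in both states,
\[
f_\omega(y-x)\,\mu_\omega(dx)\le e^{|y|}\,\bar f(y-x)\min(1,e^x)\,\mu_0(dx).
\]
Tameness and summability give $\int f_\omega(\ell_1-x)\mu_\omega(dx)\le Ae^{|\ell_1|}$ for a constant $A$. The other $K-1$ factors in $P_\omega$ are each at most $\sup\bar f$. When $|x-c|>V$, they are each at most $\sup_{|v|\ge V-B}\bar f(v)$, which tends to zero as $V\to\infty$.
\end{proof}

We use this as follows. On any part of such a cube where $P_0,P_1\ge e^{-O(K)}$, we have $h=O(K)$. For $V$ large enough, \emph{truncating} the integrals to $|x-c|\le V$ changes $P_\omega$ there by a factor $1+o(1)$, uniformly.

A \emph{move} $(g,u)$ consists of $u\in\R$ and a continuous positive probability density $g$ on a compact interval $I\subset S\cap(S-u)$. Its \emph{costs} are
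\[
\beta_0=\int_Ig(y)\log\frac{g(y)}{f_0(y)}\,dy,\qquad \beta_1=\int_Ig(y)\log\frac{g(y)}{f_1(y+u)}\,dy.
\]
Let $Z_n$ be the set of $z\in I^n$ such that
\[
\prod_jf_0(z_j)\ge g^{\otimes n}(z)\,e^{-n\beta_0-n^{2/3}}\quad\text{and}\quad\prod_jf_1(z_j+u)\ge g^{\otimes n}(z)\,e^{-n\beta_1-n^{2/3}}.
\]
By Chebyshev's inequality, the $g^{\otimes n}$-probability of $Z_n$ tends to one.

\begin{lem}\label{lem:list}
There is a finite list of moves, possibly with repetitions, over which the averages of $\beta_0$ and of $\beta_1$ are both below $C^*+\eps/2$.
\end{lem}

\begin{proof}
It suffices that the convex hull of the cost vectors meet the open set $(-\infty,C^*+\eps/2)^2$, since we can then take rational weights. Otherwise, separation gives $s\in[0,1]$ with $(1-s)\beta_0+s\beta_1\ge C^*+\eps/2$ for all moves.

If $0<s<1$, take $g$ proportional to $f_1(\cdot+u)^sf_0^{1-s}$ on $I$. The weighted cost is $-\log\int_If_1(y+u)^sf_0(y)^{1-s}dy$, which tends to $\psi(s,u)$ as $I$ increases to $S\cap(S-u)$. Since $\inf_u\psi(s,u)\le C^*$, this is a contradiction. If $s\in\{0,1\}$, take $u=0$ and $g$ proportional to $f_s$. The weighted cost then tends to zero, again a contradiction.
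\end{proof}

Fix such a list, let $q$ be its length, and let $R=2+2\max|u|$, with the maximum taken over the list.

Call a sequence of pairs $\mu$ \emph{$(b_0,b_1)$-spread} if there are compact intervals $J\subset[-O(K),O(K)]$ with two properties. First, $|J|\ge\eta K$ for some constant $\eta>0$ in case (a), and $|J|\ge R$ in case (b). Second, for each fixed $\delta\in(0,1]$,
\[
\mu_\omega(W)\ge e^{-K(b_\omega+o(1))}\qquad(\omega=0,1),
\]
uniformly over open intervals $W\subset J$ of length $\delta$. The $o(1)$ term may depend on $\delta$.

\begin{lem}\label{lem:spread}
(i) $T\mu^\circ$ is $(b,b)$-spread for some finite $b$.

(ii) If $\mu$ is tame and $(b_0,b_1)$-spread, and a move in the list has costs $(\beta_0,\beta_1)$, then $T\mu$ is $(b_0+\beta_0,b_1+\beta_1)$-spread.
\end{lem}

This lemma yields the contradiction. Apply (i), and then apply (ii) by running through the list $n$ times. With $m=1+nq$, the pair $T^m\mu^\circ$ is spread with both exponents at most $b+nq(C^*+\eps/2)$. Its interval $J$ contains some $(k,k+1)$ with $k\in\mathbb Z$. On such an interval, $\min(1,e^x)\mu_0$ equals either $\mu_0$ or $\mu_1$, for any pair $\mu$. So
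\[
\|T^m\mu^\circ\|\ge e^{-K(b+nq(C^*+\eps/2)+o(1))},
\]
which contradicts \eqref{eq:contra} once $nq\eps/2>b$. It remains to prove Lemma~\ref{lem:spread}.

\subsubsection*{Proof of Lemma \ref{lem:spread} in case (a)}

Here $h$ is continuous on $\R^K$. Suppose $\mu$ is tame, $c=O(K)$, and $\mu_\omega([c,c+1])\ge e^{-O(K)}$ in both states. As the densities are bounded below on compact sets, $P_\omega\ge e^{-O(K)}$ on the cube $c\one+[-B,B]^K$, for any fixed $B$. So truncation is valid there. Let $\rho$ be a common modulus of continuity of $\log f_0$ and $\log f_1$ on a large enough fixed compact interval. If two points of the cube differ in at most $n$ coordinates, each by at most $\zeta$, then comparing the truncated integrands gives
\begin{equation}\label{eq:cont}
|h(\ell)-h(\ell')|\le2n\rho(\zeta)+o(1).
\end{equation}

\medskip\noindent\textbf{Part (i).} Take $\mu=\mu^\circ$. Choose a compact interval $I$ with $F_\omega(I)\ge e^{-\eps/8}$ in both states. Choose $\zeta_1\in(0,1)$ so that $f_\omega(y-x)\ge e^{-\eps/8}f_\omega(y)$ for $y\in I$ and $0\le x\le\zeta_1$. For some $c\in[0,1]$, the interval $[c,c+\zeta_1]$ has mass at least $\zeta_1/(2e)$ under $\mu_0$, and hence under $\mu_1$. Let $Q=c\one+I^K$. Then $\int_QP_\omega\ge e^{-\eps K/3}$ for large $K$.

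On $Q+[0,1]^K$ we have $P_\omega\ge e^{-b'K}$ for some constant $b'$, together with $h=O(K)$ and \eqref{eq:cont}. By \eqref{eq:contra},
\[
\int_Q\min(P_0,P_1)\le O(K)\,\|T\mu\|\le O(K)\,e^{-\eps K}.
\]
If $h\le\eps K/2$ throughout $Q$, the left side would be at least $e^{-\eps K/2}\int_QP_1\ge e^{-5\eps K/6}$. So some $\ell^+\in Q$ has $h(\ell^+)>\eps K/2$. Symmetrically, some $\ell^-\in Q$ has $h(\ell^-)<-\eps K/2$.

Fix $\zeta_0\in(0,1)$ with $2\rho(\zeta_0)<\eps/5$. By \eqref{eq:cont}, for all $z\in[0,\zeta_0]^K$ the values $h(\ell^-+z)$ and $h(\ell^++z)$ lie on opposite sides of $J=[-\eps K/4,\eps K/4]$. Given $\delta$, choose $\zeta$ with $2\rho(\zeta)<\delta/2$. Join $\ell^-$ to $\ell^+$ within $Q$ by a path of $O(K)$ points $v^k$, where each step changes one coordinate by at most $\zeta$.

For each $z$, the sequence $h(v^k+z)$ crosses $J$ in steps shorter than $\delta$. It therefore visits each open interval $W\subset J$ of length $\delta$. So for some $k$, the set $\{z\in[0,\zeta_0]^K:h(v^k+z)\in W\}$ has volume at least $\zeta_0^K/O(K)$. This proves (i) with $b=b'-\log\zeta_0$.

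\medskip\noindent\textbf{Part (ii).} Let $(g,u)$ be the move, with support $I$. Remove a segment of length $|u|+3$ from each end of $J$ to get a compact interval $J'$. Take $B=2+\max_{y\in I}|y|$. Truncation and \eqref{eq:cont} hold uniformly over centers $c\in J'$, with a single $V$.

\smallskip\noindent\emph{Step 1: for every $z\in I^K$, the set $\{h(z+y\one):y\in J'\}$ is an interval of length at least $\eta K/4$.}

Define two kernels, equal to zero outside $[-V,V]$, by
\[
k_0(v)=\prod_jf_0(z_j+v),\qquad k_1(v)=e^{-v}\prod_jf_1(z_j+v).
\]
Let $\kappa_\omega=\int k_\omega$ and $U_\omega=(k_\omega/\kappa_\omega)*\mu_0$. Both convolutions involve the same measure $\mu_0$. Since $\mu_1=e^x\mu_0$, truncation gives, for $y\in J'$,
\[
P_0(z+y\one)=(1+o(1))\,\kappa_0U_0(y),\qquad P_1(z+y\one)=(1+o(1))\,e^y\kappa_1U_1(y).
\]
As $|\log\kappa_\omega|=O(K)$, we have $|\log U_\omega|=O(K)$ on $J'$. Moreover,
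\begin{equation}\label{eq:h}
h(z+y\one)=y+\log\frac{\kappa_1}{\kappa_0}+\log\frac{U_1(y)}{U_0(y)}+o(1).
\end{equation}
For an interval $E$, let $E^{r}$ denote its enlargement by $r$ at each end. The normalized kernels are probability densities on $[-V,V]$, so
\[
\int_EU_0\ \le\ \mu_0(E^V)\ \le\ \int_{E^{2V}}U_1,
\]
and the same holds with $U_0$ and $U_1$ exchanged.

Suppose $U_1\le e^{-\sqrt K}U_0$ throughout the right third of $J'$. Then $\int_EU_0\le e^{-\sqrt K}\int_{E^{2V}}U_0$ whenever $E^{2V}$ lies in that third. Starting from a unit interval at its center, we can apply this inequality a number of times proportional to $K$. The two resulting integrals of $U_0$ differ by a factor of at least $e^{\theta K^{3/2}}$ for some $\theta>0$. This contradicts $|\log U_0|=O(K)$.

So $\log(U_1/U_0)>-\sqrt K$ at some point of the right third. Symmetrically, $\log(U_1/U_0)<\sqrt K$ at some point of the left third. By \eqref{eq:h}, the values of $h$ at these points differ by at least $|J'|/3-2\sqrt K-o(1)$, which exceeds $\eta K/4$ for large $K$.

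\smallskip\noindent\emph{Step 2: the new interval.} Each range in Step 1 contains an interval $[n\eta K/8,(n+1)\eta K/8]$ with $n\in\mathbb Z$. Since $h=O(K)$, there are boundedly many possible values of $n$. So a single such interval is contained in the range for all $z$ in a set $Z'\subset Z_K$ whose $g^{\otimes K}$-probability is bounded away from zero. Let $J^+$ be the middle third of this interval. It has length $\eta K/24$ and does not depend on $\delta$.

\smallskip\noindent\emph{Step 3: the mass of each window.} Fix $\delta$, and take any $\zeta\in(0,1)$ with $2\rho(\zeta)<\min(\delta/2,\eta/30)$. Go from $(\min J')\one$ to $(\max J')\one$ in rounds. In each round, raise the coordinates one at a time by a common amount of at most $\zeta$. This gives a path of $O(K^2)$ points $v^k$. Each $v^k$ is within $\zeta$, in every coordinate, of $c\one$ for some $c\in J'$. Likewise, each $y\one$ with $y\in J'$ is within $\zeta$ of some $v^k$.

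By \eqref{eq:cont} with $n=K$, for $z\in Z'$ the sequence $h(z+v^k)$ takes values on both sides of $J^+$. By \eqref{eq:cont} with $n=1$, its steps are shorter than $\delta$. So for each open interval $W\subset J^+$ of length $\delta$, there is a $k$ such that
\[
\{z\in Z':h(z+v^k)\in W\}
\]
has $g^{\otimes K}$-probability at least $1/O(K^2)$.

Let $c\in J'$ be as above for this $v^k$. Restrict the integral defining $P_0$ to $x\in(c,c+\zeta)$, and the integral defining $P_1$ to $x\in(c-u,c-u+\zeta)$. Both windows lie in $J$. The arguments of $f_0$ are then within $2\zeta$ of $z_j$, and those of $f_1$ are within $2\zeta$ of $z_j+u$. For $z\in Z_K$ this gives
\[
P_\omega(z+v^k)\ \ge\ g^{\otimes K}(z)\,e^{-K(b_\omega+\beta_\omega+\rho(2\zeta)+o(1))}.
\]
Integrating over the set above, we get $(T\mu)_\omega(W)\ge e^{-K(b_\omega+\beta_\omega+\rho(2\zeta)+o(1))}$. Since $\zeta$ can be arbitrarily small, (ii) follows. \qed

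\subsubsection*{Proof of Lemma \ref{lem:spread} in case (b)}

Both parts follow from one claim. \emph{Let $\mu$ be tame, let $(g,u)$ be any move, and let $c=O(K)$. Suppose that for each fixed $\zeta\in(0,1)$,}
\[
\mu_0([c,c+\zeta])\ge e^{-K(b_0+o(1))},\qquad\mu_1([c-u,c-u+\zeta])\ge e^{-K(b_1+o(1))}.
\]
\emph{Then $T\mu$ is $(b_0+\beta_0,b_1+\beta_1)$-spread.}

For (ii), take $c$ to be the midpoint of $J$. For (i), take any move with $u=0$, take $b_0=b_1=0$, and choose $c\in[0,1)$ with $\mu_0^\circ([c,c+1/K])\ge1/(eK)$.

To prove the claim, choose nondegenerate compact intervals $I_-,I_+\subset S\cap(S-u)$ to the left and right of $I$, each at distance at least $\gamma>0$ from $I$. For a constant $N$ to be chosen, consider the points
\[
\ell=c\one+(z_-,z_+,z,w),\qquad z_\pm\in I_\pm,\quad z\in Z_{K-N-2},\quad w\in I^N.
\]
Let $\rho$ be a common modulus of continuity of $\log f_0$ near $I$ and of $\log f_1$ near $I+u$. Restricting $x$ to the two windows in the hypothesis gives, for each small fixed $\zeta$,
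\begin{equation}\label{eq:lowb}
P_\omega(\ell)\ \ge\ g^{\otimes(K-N-2)}(z)\,e^{-K(b_\omega+\beta_\omega+\rho(\zeta)+o(1))}.
\end{equation}
So truncation is valid at these points, with a $V$ that does not depend on $N$.

Write $a=x-c$. The integrand vanishes unless $z_--a$ and $z_+-a$ lie in $S$. The truncated integrals therefore run over the compact set
\[
\mathcal A=\{a\in[-V,V]:\operatorname{dist}(I-a,\R\setminus S)\ge\gamma\},
\]
and $\log f_\omega(y-a)$ is uniformly continuous on $I\times\mathcal A$. For $a\in\mathcal A$, let $\pi_{\omega,a}$ be the density on $I$ proportional to $f_\omega(\cdot-a)$.

By condition (b), no $\pi_{1,a}$ equals any $\pi_{0,a'}$. By compactness, their distribution functions are at uniform distance at least $3\alpha$ for some $\alpha>0$. Let $E\subset I^N$ be the set of samples whose empirical distribution function is within $\alpha$ of the distribution function of some $\pi_{1,a}$. The Glivenko--Cantelli theorem holds uniformly over distributions on $\R$. So we can fix $N$ such that $E$ has probability at least $1/2$ under each $\pi_{1,a}^{\otimes N}$, and at most $e^{-2R}/2$ under each $\pi_{0,a}^{\otimes N}$.

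Now hold $(z_-,z_+,z)$ fixed. As a function of $w$, the truncated $P_\omega$ is a positive constant times a mixture $q_\omega$ of the densities $\pi_{\omega,a}^{\otimes N}$. Comparing the probabilities of $E$ gives $\max\log(q_1/q_0)\ge2R$. Also $\min\log(q_1/q_0)\le0$, since both are probability densities. So the log-ratio $\tilde h(w)$ of the truncated integrals ranges over an interval of length at least $2R$. Its modulus of continuity in $w$ is bounded independently of $K$ and $(z_-,z_+,z)$, and $h=\tilde h+o(1)$.

Each such range contains an interval $[nR,(n+1)R]$ with $n\in\mathbb Z$ and $n=O(K)$. Draw $z_\pm$ uniformly and $z$ from $g^{\otimes(K-N-2)}$. Then a single such interval $J^+$ is contained in the range on an event of probability at least $1/O(K)$, on which also $z\in Z_{K-N-2}$.

Let $W\subset J^+$ be an open interval of length $\delta$. On that event, $\tilde h$ takes the midpoint of $W$ as a value. So $h\in W$ on a set of $w$ whose volume is at least a positive constant depending on $\delta$. Integrating \eqref{eq:lowb} and letting $\zeta\downarrow0$ proves the claim. This completes the proofs of Lemma~\ref{lem:spread}, Lemma~\ref{lem:key} and Theorem~\ref{thm:main}. \qed

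\subsection{Proof of Theorem \ref{thm:cohort}}

For a random element $Y$, write $H_s(Y)$ and $D(Y)$ for the values of $H_s$ and $D$ at its laws in states $1$ and $0$, in that order. Let $\Delta_n=(\lambda_2-\lambda_1,\dots,\lambda_n-\lambda_1)$.

\begin{lem}\label{lem:sanov}
For $s\in(0,1)$,
\[
\liminf_n\,-\tfrac1n\log H_s(\Delta_n)\ge\inf_u\psi(s,u)\qquad\text{and}\qquad\liminf_n\,\tfrac1nD(\Delta_n)\ge D^*.
\]
\end{lem}

\begin{proof}
Let $[\nu]$ be the set of translates of a distribution $\nu$. With $d_L$ the L\'evy metric, $\inf_ad_L(\nu^a,\nu')$ is a metric on these classes. Indeed, $d_L$ is translation invariant, and convergent translates have bounded shifts. Let $\xi_n$ be the class of the empirical distribution of $\lambda_1,\dots,\lambda_n$. It is a function of $\Delta_n$.

We use Sanov's theorem and the contraction principle (Dembo and Zeitouni, 1998, Theorems 6.2.10 and 4.2.1). They show that $\Lambda_\omega([\nu])=\inf_aD(\nu^a\|F_\omega)$ has compact sublevel sets, and that for closed $B$,
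\[
\limsup_n\tfrac1n\log\mathbb P_\omega(\xi_n\in B)\le-\inf_B\Lambda_\omega.
\]
Jensen's inequality gives $sD(\nu\|P)+(1-s)D(\nu\|Q)\ge-\log H_s(P,Q)$. Hence $s\Lambda_1+(1-s)\Lambda_0\ge\inf_u\psi(s,u)$ everywhere.

Fix $b<\inf_u\psi(s,u)$. By lower semicontinuity, the compact set $\{(1-s)\Lambda_0\le b\}$ is covered by finitely many open balls whose closures $B$ satisfy
\[
s\inf_B\Lambda_1+(1-s)\inf_B\Lambda_0\ge b.
\]
The complement of their union is closed and satisfies the same inequality. Summing over these finitely many closed sets and using H\"older's inequality,
\[
H_s(\Delta_n)\le\sum_B\mathbb P_1(\xi_n\in B)^s\,\mathbb P_0(\xi_n\in B)^{1-s}\le e^{-nb+o(n)}.
\]

For the second claim, fix $b<D^*=\Lambda_0([F_1])$ and a closed ball $B$ around $[F_1]$ with $\inf_B\Lambda_0>b$. Then $\mathbb P_1(\xi_n\in B)\to1$, while $\mathbb P_0(\xi_n\in B)\le e^{-nb}$ for large $n$. By data processing, $D(\Delta_n)\ge(1-o(1))nb-\log2$.
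\end{proof}

Let agent $i$ observe a cohort of size $m$, and let $j$ be one of its members. All members have the same social log-likelihood ratio. So the differences among the log-actions of the other $m-1$ members form a copy of $\Delta_{m-1}$, which is conditionally independent of $\ell_j$. Since $\ell_i$ is sufficient for $i$'s information,
\[
H_s(\ell_i)\le H_s(\ell_j)\,H_s(\Delta_{m-1})\qquad\text{and}\qquad D(\ell_i)\ge D(\ell_j)+D(\Delta_{m-1}).
\]
Choose $s$ with $\inf_u\psi(s,u)>C^*-\eps$. Iterate over generations and apply Lemma~\ref{lem:sanov}. The theorem follows because $\err_i\le H_s(\ell_i)$ and $\E_1[\ell_i]=D(\ell_i)$. \qed

\subsection{Proof of Theorem \ref{thm:any}}

If the realized network is commonly known, condition on it throughout. Otherwise, condition on $N(i)$, which does not affect the joint law of earlier actions. Let $j_1,\dots,j_d$ be neighbors of $i$ in the previous generation, and set
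\[
\phi=\log\frac1d\sum_{k=1}^de^{\ell_{j_k}}.
\]
Each $e^{\ell_{j}}$ is a likelihood ratio, so $\E_1[e^{\phi-X_i}]=\E_0[e^\phi]=1$. Jensen's inequality gives $\E_1[X_i]\ge\E_1[\phi]$.

Given the state, the log-signals $\lambda_{j_k}$ are i.i.d.\ and independent of $(X_{j_1},\dots,X_{j_d})$. The function
\[
x\mapsto\E_1\Big[\log\frac1d\sum_ke^{x_k+\lambda_k}\Big]
\]
is convex and symmetric. It is therefore at least its value at the constant vector with the same mean, which is $\frac1d\sum_kx_k+\Gamma_d$. Thus
\[
\E_1[X_i]\ge\frac1d\sum_k\E_1[X_{j_k}]+\Gamma_d.
\]
Induction on $t$ gives $\E_1[X_i]\ge(t-1)\Gamma_d$, and $\E_1[\ell_i]=\E_1[X_i]+D$.

Finally, Jensen's inequality gives $\Gamma_d\le\log\E_1[e^{\lambda_1}]$ and $D<\log\E_1[e^{\lambda_1}]$. The random variable $\log\frac1d\sum_ke^{\lambda_k}-\frac1d\sum_k\lambda_k$ is nonnegative. By the law of large numbers, it converges almost surely in state $1$ to $\log\E_1[e^{\lambda_1}]-D$. Fatou's lemma then gives $\liminf_d\Gamma_d\ge\log\E_1[e^{\lambda_1}]$. \qed

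\end{document}
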